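# Full spark Fourier frames via linear recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev, Cahill and Mixon proved that a set of rows of the Fourier matrix of prime power order $N$ has full spark exactly when its index set is uniformly distributed over the divisors of $N$. We give a short, self-contained proof. Earlier proofs factor a generalized Vandermonde determinant and evaluate the resulting Schur polynomial at $(1,\dots,1)$. We need neither step. We use instead that two linear recurrences with congruent coefficients and the same initial values have congruent solutions. The argument also determines the spark of every set of rows.

## 1. The theorem and its known proofs

Let $\mu_N$ be the group of complex $N$th roots of unity. For $M\subseteq\{0,\dots,N-1\}$ and $K\subseteq\mu_N$, put
$$F_{M,K}=(\zeta^m)_{m\in M,\ \zeta\in K},\qquad F_M=F_{M,\mu_N}.$$
Thus $F_M$ consists of the rows of the discrete Fourier matrix indexed by $M$.

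The *spark* of a matrix is the least size of a linearly dependent set of columns. A matrix with $n$ rows and at least $n$ columns has *full spark* if every $n$ columns are independent.

Call $M$ *balanced modulo $d$* if the numbers of elements of $M$ in any two residue classes modulo $d$ differ by at most one. Equivalently, each class contains $\lfloor |M|/d\rfloor$ or $\lceil |M|/d\rceil$ elements of $M$. Call $M$ *uniformly distributed* if it is balanced modulo every divisor of $N$.

**Theorem 1** (Alexeev–Cahill–Mixon [1, Theorem 9]). *Let $M\subseteq\{0,\dots,N-1\}$ be nonempty.*

**(a)** *If $N$ is a power of a prime $p$ and $M$ is uniformly distributed, then $F_M$ has full spark.*

**(b)** *For every $N$, if $F_M$ has full spark, then $M$ is uniformly distributed.*

This is the main theorem of [1]. It was also proved by Osgood, Siripuram and Wu [2, Theorem 4]. For prime $N$ every set is uniformly distributed, and (a) is Chebotarëv's theorem.

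### Previous proofs

The proofs of (a) in [1] and [2], and the most recent one I know, by Badalucco and Franchi [3, Theorem 3.2], follow the plan of Tao's proof of Chebotarëv's theorem [4]. For $M=\{m_1,\dots,m_n\}$ the plan has four steps.

1. Factor $\det(z_j^{m_i})=S(z_1,\dots,z_n)\prod_{i<j}(z_j-z_i)$, where $S$ has integer coefficients.
2. Prove that $S(1,\dots,1)=\prod_{i<j}(m_j-m_i)/(j-i)$.
3. Count congruent pairs to show that the numerator and denominator have the same $p$-adic valuation.
4. Reduce the roots of unity to $1$ in characteristic $p$.

Step 2 is proved in [1] by applying $\binom n2$ differential operators and counting the terms that survive. The account in [3] is the shortest of the three, but it quotes steps 1 and 2 from [2].

For prime $N$, Frenkel [5] has a short proof without Schur polynomials. Its key lemma says that a nonzero root of a nonzero polynomial over $\mathbb F_p$ of degree less than $p$ has multiplicity less than the number of terms. The degree restriction is essential, as $z^p-1$ shows, so that lemma does not cover prime powers.

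### What is new

The contribution is the proof of (a) in Section 2. It eliminates steps 1 and 2 and evaluates no determinant other than a diagonal one. We construct combinations of the given columns that reduce to an invertible diagonal matrix over $\mathbb F_p$. Each combination comes from feeding the first $n$ values of a Lagrange polynomial into a linear recurrence. Step 3 gives way to a single observation: after one element is deleted from a balanced set, its residue class is a least populated class.

Two ingredients are known, and both are proved below. The reduction in step 4 is classical and appears in all the proofs above. The divisibility property of Lagrange polynomials on balanced sets comes from the theory of integer-valued polynomials; see Volkov and Petrov [6, proof of Lemma 1]. To my knowledge, connecting them through a recurrence is new.

Section 3 proves (b). It uses cosets of subgroups as test columns, as [1] and [2] do, but it does not need the complementation theorem used in [1]. Section 4 deduces an exact formula for the spark. The appendix treats the two secondary results of [1].

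## 2. Proof of Theorem 1(a)

Let $n=|M|$, and let $K\subseteq\mu_N$ have $n$ elements. We show that $F_{M,K}$ is invertible.

**Reduction to characteristic $p$.** Let $\omega$ generate $\mu_N$. Its minimal polynomial $g$ is a monic divisor of $z^N-1$ in $\mathbb Z[z]$. Since $z^N-1\equiv(z-1)^N \pmod p$, we have $p\mid g(1)$. Hence $\omega\mapsto1$ defines a ring homomorphism
$$\varphi:\ \mathbb Z[\omega]\cong\mathbb Z[z]/(g)\longrightarrow\mathbb F_p .$$
It sends every element of $\mu_N$ to $1$.

**Lagrange polynomials.** For $a\in M$, let $P_a(x)=\prod_{b\in M\setminus\{a\}}(x-b)$. Write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$. For every integer $x$,
$$v_p(P_a(x))=\sum_{k\ge1}\#\{b\in M\setminus\{a\}:\ b\equiv x \pmod{p^k}\}.$$
The set $M$ is balanced modulo every $p^k$: by hypothesis if $p^k\le N$, and otherwise because its elements are distinct modulo $p^k$. So once $a$ is deleted, no class has fewer elements than the class of $a$. Every summand is therefore smallest at $x=a$. It follows that
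$$L_a(x)=P_a(x)\big/p^{\,v_p(P_a(a))}$$
takes integer values on $\mathbb Z$. It has degree $n-1$, it vanishes on $M\setminus\{a\}$, and $p\nmid L_a(a)$.

**The recurrence.** Let $E$ be the shift $(Eu)(x)=u(x+1)$ on sequences indexed by $x=0,1,2,\dots$. Define a sequence $u_a$ by
$$\prod_{\zeta\in K}(E-\zeta)\,u_a=0,\qquad u_a(x)=L_a(x)\quad(0\le x<n). \tag{1}$$
This recurrence is monic of order $n$ with coefficients in $\mathbb Z[\omega]$, so $u_a$ takes values in $\mathbb Z[\omega]$. Applying $\varphi$ turns it into $(E-1)^nu=0$. The integer sequence $L_a$ satisfies this latter recurrence too, because $E-1$ lowers the degree of a polynomial. The initial values agree, so
$$\varphi(u_a(x))=L_a(x)\bmod p\qquad\text{for all }x\ge0.$$
Thus $\varphi$ maps the matrix $U=(u_a(m))_{m,a\in M}$ to a diagonal matrix with nonzero diagonal entries. Hence $\det U\ne0$.

The complex solutions of the recurrence in (1) form a space of dimension $n$. The $n$ sequences $x\mapsto\zeta^x$, for $\zeta\in K$, are solutions. They are eigenvectors of $E$ with distinct eigenvalues, so they form a basis. Every column of the invertible matrix $U$ is therefore a linear combination of the columns of $F_{M,K}$, and so $F_{M,K}$ is invertible. ∎

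## 3. Proof of Theorem 1(b)

Here $N$ is arbitrary. Let $d\mid N$, and write $n=|M|=qd+s$ with $0\le s<d$. Call an $n$-element set $K\subseteq\mu_N$ *$d$-packed* if it consists of $q$ full cosets of $\mu_d$ and $s$ elements of one further coset. Such sets exist because $n\le N$. So it is enough to prove the following.

**Lemma 2.** *If $K$ is $d$-packed and $F_{M,K}$ is invertible, then $M$ is balanced modulo $d$.*

*Proof.* Fix a residue $r$, and let $M_r=\{m\in M: m\equiv r\pmod d\}$. Let $c_\zeta$ be the column of $F_{M,K}$ indexed by $\zeta$.

The rows indexed by $M_r$ are independent. On these rows, columns from the same coset are proportional, since $(\zeta\eta)^m=\eta^r\zeta^m$ for $\eta\in\mu_d$ and $m\in M_r$. As $K$ meets $\lceil n/d\rceil$ cosets, we get $|M_r|\le\lceil n/d\rceil$.

For each full coset $\zeta\mu_d\subseteq K$, form the vector $\sum_{\eta\in\mu_d}\eta^{-r}c_{\zeta\eta}$. Its $m$th entry is $\zeta^m\sum_{\eta\in\mu_d}\eta^{m-r}$, so it is supported on $M_r$. These $q$ vectors are nontrivial combinations of disjoint sets of columns of an invertible matrix, so they are independent. Hence $|M_r|\ge q=\lfloor n/d\rfloor$. ∎

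This completes the proof of Theorem 1.

## 4. The spark of an arbitrary set of rows

When $N=p^e$, one set of columns is packed for all divisors at once. List $\mu_N$ in digit-reversed order: if $j=\sum_{i=0}^{e-1}j_ip^i$ with $0\le j_i<p$, put
$$\zeta_j=\omega^{\sum_i j_i\,p^{e-1-i}}.$$
Varying the lowest $k$ digits of $j$ runs through a coset of $\mu_{p^k}$. Hence $K_n=\{\zeta_0,\dots,\zeta_{n-1}\}$ is $d$-packed for every $d\mid N$.

**Corollary 3.** *Let $N$ be a prime power, let $T$ be a nonempty proper subset of $\{0,\dots,N-1\}$, and let $1\le n\le N$. The following are equivalent.*

1. *Every $n$ columns of $F_T$ are independent.*
2. *The columns of $F_T$ indexed by $K_n$ are independent.*
3. *$T$ contains a uniformly distributed set of size $n$.*

*Consequently,*
$$\operatorname{spark}(F_T)=1+\max\{|M|:\ M\subseteq T\text{ is uniformly distributed}\}.$$

*Proof.* Clearly 1 implies 2. Given 2, choose $n$ rows $M\subseteq T$ for which $F_{M,K_n}$ is invertible. Lemma 2, applied to every $d\mid N$, gives 3. Finally, 3 implies 1 by Theorem 1(a). ∎

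In particular, the single minor $\det F_{T,K_{|T|}}$ decides whether $F_T$ has full spark. The lower bound on the spark is the one behind the uncertainty principles of [2]. The corollary shows that it is attained for every $T$.

## Appendix. The density and hardness results of [1]

The paper [1] has two further headline results, which its authors describe as folklore-type observations. I include short proofs for completeness and claim no novelty for them.

**Full spark Parseval frames are dense among Parseval frames** [1, Theorem 15]. Let $A$ be a real or complex $n\times N$ Parseval frame, meaning that $AA^*=I$. Let $V=(j^i)_{0\le i<n,\,1\le j\le N}$ and $A_t=A+tV$. Each $n\times n$ minor of $A_t$ is a polynomial in $t$ whose $t^n$ coefficient is a nonzero Vandermonde determinant. So $A_t$ has full spark for all small $t>0$. The matrix $(A_tA_t^*)^{-1/2}A_t$ is then Parseval, has full spark, and tends to $A$ as $t\to0$. ∎

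**Testing full spark is hard** [1, Theorem 19]. The reduction in [1] is randomized. Tillmann and Pfetsch [7, Corollary 3] observed that the problem is in fact coNP-complete. The deterministic Vandermonde-type reduction below goes back to Khachiyan [8] and Erickson [9].

The following problem, exact cover by 3-sets, is NP-complete [10]. Given distinct three-element subsets $S_1,\dots,S_\ell$ of $\{0,\dots,3k-1\}$, with $\ell\ge k\ge2$, decide whether $k$ of them form a partition. Put
$$a_j=\sum_{i\in S_j}(k+1)^i,\qquad t=\sum_{i=0}^{3k-1}(k+1)^i.$$
The $a_j$ are distinct, and adding $k$ of them causes no carries in base $k+1$. So a $k$-set $J$ of indices gives a partition exactly when $\sum_{j\in J}a_j=t$.

Form, in polynomial time, the $k\times\ell$ integer matrix whose rows are the values at $a_1,\dots,a_\ell$ of
$$1,\ x,\ \dots,\ x^{k-2},\ x^k-tx^{k-1}.$$
Its minor on the columns $J$ vanishes exactly when some nonzero combination of these polynomials vanishes at every $a_j$ with $j\in J$. This says that $\prod_{j\in J}(x-a_j)$ lies in their span, which is equivalent to $\sum_{j\in J}a_j=t$. So the matrix has full spark exactly when no partition exists. ∎

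## References

[1] B. Alexeev, J. Cahill, D. G. Mixon, *Full spark frames*, J. Fourier Anal. Appl. 18 (2012), 1167–1194. arXiv:1110.3548.

[2] B. Osgood, A. Siripuram, W. Wu, *Discrete sampling and interpolation: universal sampling sets for discrete bandlimited spaces*, IEEE Trans. Inform. Theory 58 (2012), 4176–4200. arXiv:1204.0992.

[3] V. Badalucco, L. Franchi, *Fractal uncertainty principle over $\mathbb Q_p$*, arXiv:2607.11534 (2026).

[4] T. Tao, *An uncertainty principle for cyclic groups of prime order*, Math. Res. Lett. 12 (2005), 121–127.

[5] P. E. Frenkel, *Simple proof of Chebotarëv's theorem on roots of unity*, arXiv:math/0312398 (2003).

[6] V. V. Volkov, F. V. Petrov, *On the interpolation of integer-valued polynomials*, J. Number Theory 133 (2013), 4224–4232. arXiv:1108.3212.

[7] A. M. Tillmann, M. E. Pfetsch, *The computational complexity of the restricted isometry property, the nullspace property, and related concepts in compressed sensing*, IEEE Trans. Inform. Theory 60 (2014), 1248–1259. arXiv:1205.2081.

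[8] L. Khachiyan, *On the complexity of approximating extremal determinants in matrices*, J. Complexity 11 (1995), 138–153.

[9] J. Erickson, *New lower bounds for convex hull problems in odd dimensions*, SIAM J. Comput. 28 (1999), 1198–1214.

[10] M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979, problem SP2.
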